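\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Irr}{\operatorname{Irr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the noncommutative Bauer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy and Shamovich proved that the nc Bauer simplices are exactly the nc state spaces of unital C*-algebras. We give a short proof of this theorem, in which their analysis of universally measurable elements in the bidual is replaced by one application of Bauer's maximum principle to an ordinary state space. No separability is assumed.

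We also give short proofs of their two main results in dynamics. In particular, for an action of a group with Kazhdan's property (T), we identify the C*-algebra whose states are the invariant states. It is a corner of the full crossed product.
\end{abstract}

\subjclass[2020]{Primary 46A55, 46L07; Secondary 46L55, 22D55}
\keywords{noncommutative convexity, Bauer simplex, maximum principle, operator system, Kazhdan's property (T)}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The state space of a unital commutative C*-algebra has two conspicuous features. Each of its points has only one maximal representing measure, and its extreme points form a closed set. By a theorem of Bauer, these features single out such state spaces among all compact convex sets (see \cite[Theorem II.4.3]{Alf}).

Within the noncommutative Choquet theory of Davidson and Kennedy \cite{DK}, both features make sense for a compact nc convex set. Kennedy and Shamovich \cite{KS} call a set with the first an nc simplex, and a set with both an nc Bauer simplex. Our main purpose is to give a simple proof of their extension of Bauer's theorem \cite[Theorems 1.1 and 10.5]{KS}.

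\begin{thm} \label{thm:bauer}
The nc Bauer simplices are, up to affine homeomorphism, precisely the nc state spaces of unital C*-algebras.
\end{thm}

The difficulty is that closedness of the boundary is a hypothesis about irreducible representations, whereas the conclusion concerns all representations. For general operator systems, the unique extension property does not pass from the former to the latter, as Bilich and Dor-On \cite{BD} showed in disproving Arveson's hyperrigidity conjecture. Clou\^atre and Thompson \cite{CT} proved a weaker statement of this kind for separable systems, and Saikia \cite{Sai} gave another proof of it using measurable fields of states.

The proof in \cite{KS} overcomes the difficulty in the bidual. It constructs a completely positive map $\rC(K) \to \rA(K)^{**}$, and uses Pedersen's theory of semicontinuity to show that convex functions are sent to universally measurable elements. Faithfulness of the atomic representation on these elements and a multiplicative domain argument then show that every nc state on the C*-envelope is maximal, from which the affine homeomorphism is built.

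We will show directly that $\rA(K)$ is closed under multiplication in its C*-envelope, working only with scalar-valued states. For $a \in \rA(K)$, consider the amount by which $\nu(a^*a)$ increases when a state $\nu$ on the C*-envelope is replaced by the maximal state with the same barycenter. This is a nonnegative, affine, upper semicontinuous function of $\nu$ that vanishes at pure states. By Bauer's maximum principle \cite{Bau}, it is zero. Hence $\nu(a^*a)$ depends only on the restriction of $\nu$ to $\rA(K)$, which means that $a^*a$ lies in $\rA(K)$.

The idea of testing on squares, and the affinity and semicontinuity in Lemma \ref{lem:envelope}, come from \cite[Propositions 4.5 and 10.3, Lemma 8.1]{KS}. The last two go back to the classical Choquet--Meyer theorem. What is new is the way the proof is completed, which removes all the other steps listed above. We use no result of \cite{KS}. Our inputs from noncommutative Choquet theory are collected in Theorem \ref{thm:background}. They hold for every compact nc convex set and are also used in \cite{KS}.

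The two main dynamical results of \cite{KS} have short proofs as well. The first implies the ergodic decomposition theorems of \cite{KS} when combined with the representation theorems of \cite{DK}.

\begin{thm} \label{thm:invariant}
For any action of a discrete group on a unital C*-algebra, the invariant nc states form an nc simplex.
\end{thm}

The second is an analogue of a theorem of Glasner and Weiss \cite{GW}. It was extended to locally compact groups and nonunital algebras by Kennedy, Kim and Manor \cite{KKM}.

\begin{thm} \label{thm:T}
The following are equivalent for a discrete group $\Gamma$:
\begin{enumerate}
\item $\Gamma$ has Kazhdan's property (T).
\item Whenever $\Gamma$ acts on a unital C*-algebra, the invariant states form a set affinely homeomorphic to the state space of a unital C*-algebra.
\end{enumerate}
\end{thm}

Here the empty set is regarded as the state space of the zero algebra. In \cite{KS}, one implication is deduced from Theorems \ref{thm:bauer} and \ref{thm:invariant} by an estimate on almost invariant vectors, and the other is deduced from \cite{GW}. Our proof needs none of these results. For (1) $\Rightarrow$ (2) we write down the C*-algebra, and for the converse we write down a counterexample.

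\section{Noncommutative convexity} \label{sec:background}

In this section we fix notation and state the results that we will quote. For an overview of the theory, see \cite{DKs}. Theorem numbers in \cite{DK} and \cite{KS} refer to the 2019 preprint versions.

\subsection{Noncommutative convex sets and functions}

Let $H_n$ be a Hilbert space of dimension $n$, and let $\cM_n = \B(H_n)$. An {\em nc state} on an operator system is a unital completely positive map into some $\cM_n$. As usual, $n$ ranges over the cardinals up to a fixed infinite cardinal that is large enough to accommodate the dilations below, and we identify each Hilbert space that occurs with some $H_n$.

By the duality theorem of \cite[Section 3.2]{DK}, a compact nc convex set $K = \coprod K_n$ is the nc state space of the norm closed operator system $\rA(K)$ of continuous affine nc functions on $K$. Moreover, affine homeomorphisms correspond to unital complete order isomorphisms. We will therefore regard a point $x \in K_n$ as a map $x : \rA(K) \to \cM_n$.

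The C*-algebra $\rC(K)$ of continuous nc functions is generated by $\rA(K)$, and every unital completely positive map from $\rA(K)$ into a unital C*-algebra extends uniquely to a *-homomorphism on $\rC(K)$ \cite[Section 4.4]{DK}. The extension of $x \in K$ is denoted by $\delta_x$. Thus $\delta_{x \oplus y} = \delta_x \oplus \delta_y$, and every unital representation of $\rC(K)$ is of the form $\delta_x$. The point $x$ is {\em irreducible} if $\delta_x$ is irreducible. We write $\Irr(K)$ for the set of irreducible points and $\partial K$ for the set of nc extreme points.

\subsection{Maximal points and representing maps}

A point $y$ {\em dilates} $x$ if $x = \alpha^* y \alpha$ for an isometry $\alpha$. The dilation is {\em trivial} if the range of $\alpha$ reduces $y$, and $x$ is {\em maximal} if all of its dilations are trivial. If $y_1$ and $y_2$ are maximal, then so is $y_1 \oplus y_2$. Indeed, a dilation of $y_1 \oplus y_2$ dilates each summand, and so is reduced by each of the two corresponding subspaces.

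An nc state $\mu$ on $\rC(K)$ {\em represents} its {\em barycenter} $\mu|_{\rA(K)} \in K$. The {\em nc Choquet order} is defined by $\mu \prec_c \nu$ if $\mu(f) \leq \nu(f)$ for all convex nc functions $f$ in matrix algebras over $\rC(K)$. We call an nc state on $\rC(K)$ {\em maximal} if it is maximal in this order. The order will enter only through part (2) of the next result.

\begin{thm} \label{thm:background}
Let $K$ be a compact nc convex set.
\begin{enumerate}
\item Every point of $K$ has a maximal dilation \cite{DM}.
\item An nc state on $\rC(K)$ is maximal if and only if it equals $\alpha^* \delta_y \alpha$ for some maximal point $y$ and some isometry $\alpha$ \cite[Theorems 8.3.7 and 8.5.1]{DK}.
\item A point belongs to $\partial K$ if and only if it is irreducible and maximal \cite[Theorem 6.1.6]{DK}.
\item The map $\bigoplus_{y \in \partial K} y$ is a complete order embedding of $\rA(K)$ \cite[Theorem 3.4]{DK15}.
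\end{enumerate}
\end{thm}

By (1) and (2), every point has at least one maximal representing map.

\section{Noncommutative Choquet simplices}

In this section we will prove the one property of nc simplices that we require.

\begin{defn}
A compact nc convex set $K$ is an {\em nc simplex} if each $x \in K$ has only one maximal representing map. We denote this map by $\mu_x$.
\end{defn}

\begin{lem} \label{lem:envelope}
Let $K$ be an nc simplex and let $a \in \rA(K)$. The function $h(x) = \mu_x(a^*a)$ on $K_1$ is affine and upper semicontinuous, and
\begin{equation} \label{eq:envelope}
\nu(a^*a) \leq h(\nu|_{\rA(K)}) \quad \text{for every state $\nu$ on $\rC(K)$.}
\end{equation}
\end{lem}

\begin{proof}
Let $x_1,x_2 \in K_1$ and $t \in [0,1]$. By Theorem \ref{thm:background}(2), we can write $\mu_{x_j} = \xi_j^* \delta_{y_j} \xi_j$ for maximal points $y_j$ and unit vectors $\xi_j$. Then $t\mu_{x_1} + (1-t)\mu_{x_2}$ is the vector state of $\delta_{y_1 \oplus y_2}$ at $\sqrt{t}\,\xi_1 \oplus \sqrt{1-t}\,\xi_2$, so it is maximal. By uniqueness, it equals $\mu_{tx_1 + (1-t)x_2}$. Hence $h$ is affine.

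Let $\nu$ be a state with barycenter $x$ and GNS representation $\nu = \xi^* \delta_y \xi$. Write $y = \gamma^* z \gamma$ for a maximal point $z$ and an isometry $\gamma$. The vector state of $\delta_z$ at $\gamma\xi$ is maximal and represents $x$, so it equals $\mu_x$. This gives \eqref{eq:envelope}, since
\[
\nu(a^*a) = \|\gamma^* z(a) \gamma \xi\|^2 \leq \|z(a) \gamma \xi\|^2 = \mu_x(a^*a).
\]

By \eqref{eq:envelope}, for real $c$ the set $\{x \in K_1 : h(x) \geq c\}$ is the image of the compact set of states $\{\nu : \nu(a^*a) \geq c\}$ under the continuous barycenter map. It is therefore closed, so $h$ is upper semicontinuous.
\end{proof}

\section{Noncommutative Bauer simplices}

In this section we will prove Theorem \ref{thm:bauer}. The {\em spectral topology} on $\Irr(K)$ is pulled back from the hull-kernel topology on the spectrum of $\rC(K)$. In other words, its closed sets are the sets $\{y \in \Irr(K) : \delta_y(I) = 0\}$ for closed ideals $I$ of $\rC(K)$.

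\begin{defn}
An nc simplex $K$ is an {\em nc Bauer simplex} if $\partial K$ is closed in $\Irr(K)$ for the spectral topology.
\end{defn}

We will use Bauer's maximum principle in its simplest form: an upper semicontinuous affine function on a nonempty compact convex set attains its maximum at an extreme point. This holds because the maximizers form a nonempty closed face, which has an extreme point by the Krein--Milman theorem.

\begin{prop} \label{prop:forward}
If $K$ is an nc Bauer simplex, then $\rA(K)$ is unitally completely order isomorphic to a unital C*-algebra.
\end{prop}

\begin{proof}
Let $J = \bigcap_{y \in \partial K} \ker \delta_y$, let $B = \rC(K)/J$ and let $q : \rC(K) \to B$ be the quotient map. By Theorem \ref{thm:background}(4), $q$ is a complete order isomorphism from $\rA(K)$ onto a closed operator system $S$ that generates $B$. We will show that $S = B$.

Identify the state space of $B$ with the set $L$ of states on $\rC(K)$ that vanish on $J$. Fix $a \in \rA(K)$, let $h$ be as in Lemma \ref{lem:envelope} and define
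\[
g(\nu) = h(\nu|_{\rA(K)}) - \nu(a^*a), \quad \text{for} \quad \nu \in L.
\]
By the lemma, $g$ is nonnegative, affine and upper semicontinuous.

If $\nu$ is an extreme point of $L$, then its GNS representation $\delta_y$ is irreducible and vanishes on $J$. Thus $y$ lies in the closure of $\partial K$, which is $\partial K$. By parts (3) and (2) of Theorem \ref{thm:background}, $\nu$ is maximal. So $\nu = \mu_x$ for $x = \nu|_{\rA(K)}$, and $g(\nu) = 0$. The maximum principle now gives $g = 0$ on all of $L$.

It follows that two states on $B$ that agree on $S$ also agree at $q(a^*a)$. By the Jordan decomposition, a bounded self-adjoint functional on $B$ that vanishes on $S$, and hence at $1$, is a multiple of the difference of two such states. Therefore, every such functional vanishes at $q(a^*a)$, and $q(a^*a) \in S$ by the Hahn--Banach theorem.

We have shown that $b^*b \in S$ for every $b \in S$. By the polarization identity
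\[
c^*b = \frac14 \sum_{k=0}^3 i^k (b + i^k c)^*(b + i^k c),
\]
$S$ is closed under multiplication. Hence $S = B$.
\end{proof}

The converse is a standard consequence of Stinespring's theorem.

\begin{prop} \label{prop:converse}
The nc state space $K$ of a unital C*-algebra $A$ is an nc Bauer simplex.
\end{prop}

\begin{proof}
We claim that $y \in K$ is maximal if and only if it is multiplicative on $A$. A maximal point is a direct summand of its Stinespring dilation, so it is multiplicative. If $y$ is multiplicative and $y = \gamma^* z \gamma$ is a dilation, then for $a \in A$ the Schwarz inequality gives
\[
\gamma^* z(a)^* z(a) \gamma \leq y(a^*a) = y(a)^*y(a) = \gamma^* z(a)^* \gamma \gamma^* z(a) \gamma.
\]
Hence $(1 - \gamma\gamma^*) z(a) \gamma = 0$ and the dilation is trivial. This proves the claim.

Let $r : \rC(K) \to A$ be the *-homomorphism extending the identity map on $A = \rA(K)$. By the claim, $y$ is maximal if and only if $\delta_y = y \circ r$, or equivalently $\delta_y(\ker r) = 0$. A maximal representing map for $x \in K$ therefore has the form $\alpha^* (y \circ r) \alpha$ with $\alpha^* y \alpha = x$, and so it equals $x \circ r$. Thus $K$ is an nc simplex. By Theorem \ref{thm:background}(3), $\partial K = \{y \in \Irr(K) : \delta_y(\ker r) = 0\}$, which is closed.
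\end{proof}

By duality, Propositions \ref{prop:forward} and \ref{prop:converse} prove Theorem \ref{thm:bauer}.

\section{Noncommutative dynamics} \label{sec:dynamics}

In this section we will prove Theorem \ref{thm:invariant}. The formula for the maximal representing map is that of \cite[Proposition 12.9]{KS}, where actions on arbitrary nc simplices are treated.

Let a discrete group $\Gamma$ act on a unital C*-algebra $A$ with nc state space $K$, and let $K^\Gamma$ be the compact nc convex set of invariant nc states. For $x \in K^\Gamma$ with minimal Stinespring representation $x = v_x^* \pi_x v_x$, the formula
\[
\rho_x(s) \pi_x(a) v_x \xi = \pi_x(sa) v_x \xi, \quad \text{for} \quad s \in \Gamma,\ a \in A,
\]
preserves inner products, and so defines a unitary representation $\rho_x$ of $\Gamma$. The pair $(\pi_x,\rho_x)$ is covariant and $\rho_x(s) v_x = v_x$. Let $\tilde{x}$ be the compression of $\pi_x$ to the subspace of $\rho_x$-invariant vectors. Then $\tilde{x} \in K^\Gamma$, and $\tilde{x}$ dilates $x$ by means of $v_x$.

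\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Let $\mu$ be a maximal representing map on $\rC(K^\Gamma)$ for a point $x \in K^\Gamma_n$. Write $\mu = \alpha^* \delta_y \alpha$ with $y$ maximal in $K^\Gamma$. The dilation $\tilde{y}$ of $y$ is trivial, so $\delta_y = v_y^* \delta_{\tilde{y}} v_y$.

The closed span of $\pi_y(A) v_y \alpha H_n$ reduces $\pi_y$ and $\rho_y$, and hence also the projection onto the $\rho_y$-invariant vectors. Since $x = \alpha^* y \alpha$, the restriction of $\pi_y$ to this subspace, together with $v_y\alpha$, is a minimal Stinespring representation of $x$. By the uniqueness of such representations, we can identify the restriction of $(\pi_y, \rho_y, v_y \alpha)$ with $(\pi_x,\rho_x,v_x)$. Then $\tilde{x}$ is a direct summand of $\tilde{y}$, acting on a subspace that contains the range of $v_y\alpha$. Therefore,
\[
\mu = (v_y\alpha)^* \delta_{\tilde{y}} (v_y\alpha) = v_x^* \delta_{\tilde{x}} v_x,
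\]
which depends only on $x$.
\end{proof}

\section{Kazhdan's property (T)}

In this section we will prove Theorem \ref{thm:T}. Recall that a discrete group $\Gamma$ has {\em property (T)} if a unitary representation $\rho$ has a nonzero invariant vector whenever it has a net of unit vectors $\xi_i$ with $\|\rho(s)\xi_i - \xi_i\| \to 0$ for each $s \in \Gamma$. Equivalently, there are a finite set $F \subseteq \Gamma$ and $\epsilon > 0$ such that $\max_{s \in F}\|\rho(s)\xi - \xi\| \geq \epsilon\|\xi\|$ for all $\xi$ whenever $\rho$ has no nonzero invariant vector \cite[Proposition 1.2.1]{BHV}.

\subsection{The Kazhdan corner}

Suppose that $\Gamma$ has property (T) and acts on a unital C*-algebra $A$. Let $D = A \rtimes \Gamma$ be the full crossed product, with canonical unitaries $u_s$, and let
\[
\Delta = \sum_{s \in F} (u_s - 1)^*(u_s - 1).
\]
In any representation of $D$, the element $\Delta$ vanishes on the $\Gamma$-invariant vectors and is at least $\epsilon^2$ on their orthogonal complement. Hence its spectral projection $p$ for $\{0\}$ belongs to $D$, and acts in every representation as the projection onto the invariant vectors. In particular, $u_s p = p = p u_s$. This is the Kazhdan projection of Akemann and Walter \cite{AW}.

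We combine it with the well-known correspondence between invariant states on $A$ and certain states on $D$ (see e.g. \cite{HW}).

\begin{prop} \label{prop:corner}
The set $K^\Gamma$ of invariant nc states on $A$ is affinely homeomorphic to the nc state space of the unital C*-algebra $pDp$.
\end{prop}

\begin{proof}
Define a unital completely positive map $\Phi : A \to pDp$ by $\Phi(a) = pap$. It is invariant, since $p u_s a u_s^* p = pap$. It has dense range, since $p a u_s p = pap$. Hence $\omega \mapsto \omega \circ \Phi$ is an injective continuous affine nc map from the nc state space of $pDp$ into $K^\Gamma$.

For $x \in K^\Gamma$, let $\sigma = \pi_x \times \rho_x$ be the representation of $D$ given by the covariant pair from Section \ref{sec:dynamics}. Then $\sigma(p) v_x = v_x$. So the restriction $\omega$ of $v_x^* \sigma v_x$ to $pDp$ is an nc state satisfying $\omega \circ \Phi = x$. (In particular, $K^\Gamma$ is empty if $p = 0$.) Thus the map is onto, and by compactness it is a homeomorphism.
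\end{proof}

This proves (1) $\Rightarrow$ (2) in Theorem \ref{thm:T}. Together with Proposition \ref{prop:converse}, it also shows that a nonempty $K^\Gamma$ is an nc Bauer simplex, which is \cite[Theorem 14.2]{KS}.

\subsection{Groups without property (T)}

For the converse, we use the fact that the characters of a unital C*-algebra form a closed set. To do so, we need to recognize characters from the convex structure alone. The next definition is an elementary substitute for the notion of a one-point split face (see \cite[Section II.6]{Alf}).

\begin{defn}
An extreme point $\phi$ of a convex set $C$ is {\em prime} if whenever $\phi + \psi = \psi_1 + \psi_2$ with $\psi,\psi_1,\psi_2 \in C$, at least one of $2\psi_1 - \phi$ and $2\psi_2 - \phi$ belongs to $C$.
\end{defn}

This is a condition on midpoints, so it is preserved by affine bijections.

\begin{lem} \label{lem:prime}
The prime points in the state space of a unital C*-algebra $B$ are the characters. In particular, they form a closed set.
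\end{lem}

\begin{proof}
Let $\phi$ be a character and let $z \in B^{**}$ be its support, so that $z$ is a central projection and $bz = \phi(b)z$ for $b \in B$. Every state $\psi$ satisfies $\psi \geq \psi(z)\phi$. If $\phi + \psi = \psi_1 + \psi_2$, then $\psi_j(z) \geq 1/2$ for some $j$, and so $2\psi_j - \phi$ is a state. Hence $\phi$ is prime.

If $\phi$ is pure but not a character, then its GNS space contains a unit vector $\eta$ orthogonal to the cyclic vector $\xi$. Let $\psi$ and $\psi_\pm$ be the vector states at $\eta$ and $(\xi \pm \eta)/\sqrt2$. Then $\phi + \psi = \psi_+ + \psi_-$. By irreducibility, $\psi_\pm$ are pure and different from $\phi$, so neither is the midpoint of $\phi$ and a state. Hence $\phi$ is not prime.
\end{proof}

\begin{prop} \label{prop:not-T}
If $\Gamma$ does not have property (T), then it acts on a unital C*-algebra in such a way that the prime points of the set $C$ of invariant states do not form a closed set.
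\end{prop}

\begin{proof}
Let $\rho$ be a unitary representation on $H$ with no nonzero invariant vector and with a net $(\xi_i)_{i \in I}$ of almost invariant unit vectors. Let $R = \bC e \oplus H$, where $e$ is a unit vector fixed by $\Gamma$. Let $\Gamma$ act on $A = \ell^\infty(I,\B(R))$ by conjugation in each coordinate. The states $\phi_i(a) = \langle a_i e, e \rangle$ are invariant and pure.

We first show that $\phi_i$ is prime in $C$. Let $z \in A$ be the projection onto $\bC e$ in the $i$-th coordinate and zero elsewhere. The map $az \mapsto a_i e$ identifies $Az$ isometrically and equivariantly with $R$. A state $\psi \in C$ thus restricts to an invariant functional on $R$, which must be a multiple of $\langle \,\cdot\,, e \rangle$. Hence $\psi(az) = \psi(z)\phi_i(a)$ for $a \in A$. It follows that $\psi$ vanishes on $(1-z)Az$ and on its adjoint, so
\[
\psi(a) = \psi(z)\phi_i(a) + \psi((1-z)a(1-z)).
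\]
In particular, $\psi \geq \psi(z)\phi_i$ for every $\psi \in C$. Since $\phi_i(z) = 1$, the argument in the first paragraph of the proof of Lemma \ref{lem:prime} shows that $\phi_i$ is prime.

Now let $\U$ be an ultrafilter on $I$ containing the tails of the net. Let $\phi$, $\psi$ and $\psi_\pm$ be the states $a \mapsto \lim_\U \langle a_i \eta_i, \eta_i \rangle$ obtained by taking $\eta_i$ to be $e$, $\xi_i$ and $(e \pm \xi_i)/\sqrt2$ respectively. These vectors are almost invariant, so all four states belong to $C$. Moreover, $\phi = \lim_\U \phi_i$ and $\phi + \psi = \psi_+ + \psi_-$. Let $q_\pm \in A$ be the projection whose $i$-th coordinate has range $\bC(e \mp \xi_i)$ for every $i$. Then $\psi_\pm(q_\pm) = 0$ and $\phi(q_\pm) = 1/2$, so neither of the functionals $2\psi_\pm - \phi$ is positive. Hence $\phi$ is a limit of prime points that is not prime.
\end{proof}

By Lemma \ref{lem:prime}, the set $C$ is not affinely homeomorphic to the state space of a unital C*-algebra. This completes the proof of Theorem \ref{thm:T}.

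\begin{rem}
For countable groups, the theorem of Glasner and Weiss gives the additional information that the counterexample can be chosen to be commutative and separable. Theorem \ref{thm:T} does not require this, and the construction above applies to discrete groups of any cardinality.
\end{rem}

\end{document}
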